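\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\rr}{\mathbf r}
\newcommand{\ee}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sS}{\mathsf S}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
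\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}

\title[Cohomology of the global nilpotent cone]{A positive rule for the cohomology of the global nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a combinatorial rule, free of subtractions and divisions, for all the Hodge numbers of the semistable global nilpotent cone, or equivalently of the moduli space of Higgs bundles. It holds in every genus $\ge2$ and for all coprime ranks and degrees.

\noindent\emph{Keywords:} Higgs bundles, holomorphic chains, Kac polynomials of curves, wall-crossing, positivity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective curve of genus $g\ge2$, and let $r\ge1$ and $d$ be coprime. The moduli space $M_{r,d}$ of stable Higgs bundles on $X$ is smooth of dimension $2N$, where $N=(g-1)r^2+1$. It retracts onto the semistable global nilpotent cone $\Lambda_{r,d}$, which is Lagrangian~\cite{Laumon}. The top cohomology group of $\Lambda_{r,d}$ has a basis indexed by irreducible components, and Bozec~\cite{Bozec} identified these with the lattice points of explicit polytopes. One would like every other cohomology group to count something too.

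The Betti numbers were computed by Hitchin in rank $2$~\cite{Hitchin}, by Gothen in rank $3$~\cite{Gothen}, and by Garc\'ia-Prada, Heinloth and Schmitt in rank $4$~\cite{GHS}. The last method became a recursion for all ranks in~\cite{GH}. Schiffmann~\cite{Schiffmann} expressed the Betti numbers through the polynomial counting absolutely indecomposable bundles on $X$, and Mellit~\cite{Mellit} deduced the formula predicted in~\cite{HRV}. These general formulas are alternating sums of rational functions, and the positivity of the result is not visible on them. Positive formulas exist up to rank $3$, even for motives~\cite{GL,FHP}. In arbitrary rank, Schiffmann and Vasserot~\cite{SV} recently determined the perverse filtration on the top cohomology, but we know of no cancellation-free description of the lower groups.

This paper provides one. In Definition~\ref{rule} we construct from $(g,r,d)$ a finite set of \emph{particles}, each carrying a monomial weight. Our main result, Theorem~\ref{main} together with Corollary~\ref{hodge}, is that
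\[
h^{k,l}(\Lambda_{r,d})=h^{k,l}(M_{r,d})=\#\{\text{particles of bidegree }(k,l)\}
\]
for all $k,l$. The same set gives Schiffmann's polynomial monomial by monomial, and the Hodge numbers of each component of the $\CC^*$-fixed locus. The particles of top degree correspond to Bozec's lattice points. A particle is the root of a tree of collisions, drawn by billiard trajectories in a Weyl chamber. The leaves of the tree are line bundles on $\PP^1$, handles of $X$, and cohomology classes of $X$.

We work with the attractor flow of Kontsevich and Soibelman~\cite{KS}, which Bousseau used for sheaves on $\PP^2$~\cite{Bousseau}. Two difficulties arise. The first is that the flow leaves the region where stability of chains of bundles makes sense. We show that it bounces on the boundary and that the rank drops at each bounce (Proposition~\ref{mirror}). This is an analog for curves of reflection functors, and of the mutation invariance of~\cite{GHKK}. The second is that flow tree formulas~\cite{AP,AB} have signs and denominators. Gross, Hacking, Keel and Kontsevich~\cite{GHKK} proved positivity of wall-crossing at the level of Euler characteristics. Davison and Mandel~\cite{DM} proved it at the level of Poincar\'e polynomials, but by cohomological methods which give no rule. Theorem~\ref{collision} gives a rule, using only the pentagon identity. Its proof rests on an index for periodic elements of a quantum torus, a formal substitute for localization by covering quivers~\cite{Weist}.

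The rule is a recursion and not a closed formula. The set it produces depends on auxiliary choices, although the multiset of weights does not. We do not obtain the perverse filtration.

\section{Recollection on chains and wall-crossing}

\subsection{Higgs bundles and chains}\label{chains}
The curve $X$ is geometrically connected and defined over $\CC$ or $\FF_q$. We denote its canonical bundle by $\Omega$ and the Euler form of coherent sheaves by $\langle-,-\rangle$. A \emph{chain} is a diagram $\cE=(\cE_s\to\dots\to\cE_1)$ of vector bundles. Its \emph{class} is $\beta=(\rr,\ee)\in\ZZ^s\times\ZZ^s$, where
\[
r_j=\operatorname{rank}\cE_j,\qquad e_j=\deg\cE_j+(j-1)(g-1)r_j,
\]
and its rank is $|\beta|=\sum r_j$. We view $\ZZ^s$ as the root lattice of type $A_s$, with simple roots $\alpha_j$, simple reflections $s_j$ and Cartan form $(-,-)$. We set $\delta_j=(0,\alpha_j)$.

The complex $R\Hom(\cE,\cF)[1]$ is the cone of the natural map from $\bigoplus_j R\Hom(\cE_j,\cF_j)$ to $\bigoplus_j R\Hom(\cE_{j+1},\cF_j)$, see~\cite{GHS}. By Riemann--Roch, the Euler form $\chi$ of chains satisfies
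\begin{align*}
\omega(\beta,\beta')&:=\chi(\beta,\beta')-\chi(\beta',\beta)=(\rr,\ee')-(\rr',\ee),\\
N_\beta&:=1-\chi(\beta,\beta)=1+(g-1)\sum_j r_j^2+\sum_j(r_{j+1}e_j-r_je_{j+1}).
\end{align*}
By Serre duality, $\Ext^2(\cE,\cF)^*$ is the space of morphisms from $\cF$ to the shifted chain $(\cE_{j+1}\otimes\Omega)_j$, all chains being extended by zero.

A chain defines a Higgs bundle $\bigoplus_j\cE_j\otimes\Omega^{j-1}$. Its degree minus $d/r$ times its rank is
\[
\theta_H(\beta)=\sum_j\big(e_j+(j-1)(g-1)r_j-r_jd/r\big).
\]
A chain with $\theta_H=0$ is \emph{semistable} if $\theta_H\le0$ on its subchains. A \emph{type} is a class $\beta$, for some $s$, such that all $r_j>0$, $|\beta|=r$ and $\theta_H(\beta)=0$. It is a primitive vector because $r$ and $d$ are coprime. Semistable chains of type $\beta$ are stable. Their moduli space $F_\beta$ is either empty or smooth and projective of dimension $N_\beta$. The $\mathbb G_m$-fixed locus of $M_{r,d}$ is $\bigsqcup_\beta F_\beta$, and the attracting sets are affine bundles of rank $N$~\cite[\S2]{GHS}. Over $\FF_q$ and over $\CC$ respectively, this gives
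\begin{equation}\label{BB}
\#M_{r,d}(\FF_q)=q^N\sum_\beta\#F_\beta(\FF_q),\qquad
h^{k,l}(\Lambda_{r,d})=\sum_\beta h^{k-N+N_\beta,\,l-N+N_\beta}(F_\beta).
\end{equation}

\subsection{Wall functions}\label{walls}
The formalism of this subsection is that of~\cite{KS,GHKK}. Fix a complex number $v$ with $|v|>1$ and put $q=v^2$. Let $L$ be a free abelian group with an integral skew form $\omega$. A \emph{cone} is a submonoid $\Gamma\subset L$ in which every element is a sum of nonzero elements in only finitely many ways. We write $\gamma\le\beta$ if $\gamma$ and $\beta-\gamma$ lie in $\Gamma$. Series $\sum_{\gamma\in\Gamma}c_\gamma x^\gamma$ with complex coefficients are multiplied by the rule
\[
x^\gamma x^{\gamma'}=v^{\omega(\gamma,\gamma')}x^{\gamma+\gamma'}.
\]
Those with constant term $1$ form a group, and we ignore the constant term when speaking of supports. Two series agree \emph{below $\beta$} if their coefficients agree at all $\gamma\le\beta$.

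Given a real linear form $\theta$, each element of the group factors uniquely as $G=G_>G^\theta G_<$, with factors supported on $\theta>0$, $\theta=0$ and $\theta<0$. The \emph{wall function} $G^\theta$ does not depend on the cone containing the support of $G$. If $\pm\theta>0$ on the support of $R_\pm$, then
\begin{equation}\label{drop}
(R_+GR_-)^\theta=G^\theta.
\end{equation}
In particular $G^\theta=(G^{\theta_0})^\theta$ below a given class when $\theta$ is close to $\theta_0$.

The \emph{incoming function} $G^\inc_\gamma$ is the exponential of the part of $\log G^{\omega(-,\gamma)}$ supported on the ray of $\gamma$. Suppose that $H$ is supported in a plane on which $\omega\ne0$. The rays of this plane are in \emph{incoming order} if $\omega(\gamma,\gamma')>0$ whenever $\gamma$ precedes $\gamma'$, and the reverse order is called \emph{outgoing}. Then $H$ is the product of the $H_\gamma^\inc$ in incoming order. It is also the product of the $H_\gamma^\out:=H^{-\omega(-,\gamma)}$ in outgoing order, and both factorizations by rays are unique.

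For $\theta\in\beta^\perp$, the \emph{flow} is $\theta_t=\theta+t\,\omega(-,\beta)$, $t\ge0$. We call $\theta$ \emph{general} if its kernel in $L$ has rank $1$ and the kernel of every $\theta_t$ has rank $\le2$. This excludes countably many proper subspaces of $\beta^\perp$. (If $L$ has infinite rank, we replace it here by the span of the classes below $\beta$.) For $\theta_0\in\gamma^\perp$, a point \emph{beyond $\theta_0$} is a general point $\theta_0+\eta\theta''$ of $\gamma^\perp$, where $\theta''$ is close enough to $\omega(-,\gamma)$ and $\eta>0$ is small enough.

\begin{lemma}\label{incoming}
\begin{enumerate}[(i)]
\item If $\theta'\in\gamma^\perp$ is beyond $\theta_0$, then $G^{\theta'}=(G^{\theta_0})^\inc_\gamma$ below $\gamma$.
\item There is a unique $G$ with prescribed incoming functions.
\item Consider a substitution $x^\gamma\mapsto w(\gamma)x^{\pi(\gamma)}$, where $w$ is a character and $\pi$ is a map of cones with finite fibers which preserves $\omega$. The incoming function of the image of $G$ on a ray is the product of the images of the incoming functions of $G$ on the rays above it.
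\end{enumerate}
\end{lemma}

\begin{proof}
Two classes which are orthogonal to $\gamma$ and add up to a multiple of $\gamma$ are orthogonal to each other. By the Campbell--Hausdorff formula, the part of the logarithm on the ray of $\gamma$ is therefore additive on series supported in the orthogonal of $\gamma$. Applying this to the $\theta''$-factorization of $(G^{\theta_0})^{\omega(-,\gamma)}$ gives (i). The coefficients of $x^\gamma$ in $\log G^\inc_\gamma$ and in $G$ differ by an expression in the lower coefficients of $G$, whence (ii). Finally (iii) holds because $\omega(-,\pi(\gamma))\circ\pi=\omega(-,\gamma)$.
\end{proof}

Let $\theta\in\beta^\perp$ be general. A \emph{joint} is a time $t_0>0$ at which $\theta_{t_0}$ vanishes on some $\gamma\le\beta$ not proportional to $\beta$. There are finitely many joints. Below $\beta$, the function $G^{\theta_t}$ is constant between them, and it equals $G^\inc_\beta$ after the last one. At a joint, $H=G^{\theta_{t_0}}$ is supported in a plane where $\omega\neq0$, and below $\beta$ we have
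\begin{equation}\label{joint}
G^{\theta_t}=H^\inc_\beta\ \text{ just after }t_0,\qquad G^{\theta_t}=H^\out_\beta\ \text{ just before }t_0.
\end{equation}

\subsection{Free elements}
Let $\Gamma=\NN^{(S)}$ be the free commutative monoid on a set $S$. The \emph{size} of a class is the sum of its coordinates. Given a one-variable series $f_p$ for each $p\in S$, the \emph{free element} $G_S$ is the one with incoming function $f_p(x^p)$ on the ray of $p$, and $1$ on all other rays. For $S'\subset S$, one gets $G_{S'}$ from $G_S$ by setting the other variables to zero.

\begin{lemma}\label{triangular}
If $S=S'\sqcup S''$ and $\omega\ge0$ on $S'\times S''$, then $G_S=G_{S'}G_{S''}$.
\end{lemma}

\begin{proof}
Let $G=G_{S'}G_{S''}$, and write each class as $\xi=\xi'+\xi''$. Take $\gamma$ with $\gamma',\gamma''\ne0$ and let $\theta=\omega(-,\gamma)$. We must show that $x^\gamma$ does not occur in $\log G^\theta$. By~\eqref{drop} we may delete the left $\theta$-factor of $G_{S'}$ and the right $\theta$-factor of $G_{S''}$. What remains is supported on $\theta(\xi')\le0\le\theta(\xi'')$, and its part where both values vanish is $G_{S'}^\theta G_{S''}^\theta$. The same is then true of $G^\theta$. As $\theta(\gamma')=\omega(\gamma',\gamma'')\ge0$, the coefficient in question is either $0$ or that of $x^\gamma$ in $\log(G_{S'}^\theta G_{S''}^\theta)$. The latter vanishes by the additivity used for Lemma~\ref{incoming}(i).
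\end{proof}

Call a class \emph{connected} if its support is connected in the graph joining $p$ to $p'$ when $\omega(p,p')\neq0$. By the lemma, $\log G_S$ lies in the Lie algebra spanned by connected classes. So do the logarithms of all its wall functions.

\section{Particles and their collisions}

\subsection{The index of a periodic element}
Let $T$ be a finite set and $S=\{p_y\mid p\in T,\ y\in\ZZ\}$, with the shift $\tau(p_y)=p_{y+1}$. Assume that $\omega$ is $\tau$-invariant and that $\omega(p_y,p'_0)=0$ for large $|y|$. Let $\gamma\mapsto\bar\gamma$ be the projection to $\NN^T$, which we equip with the form $\omega(p,p')=\sum_y\omega(p_y,p'_0)$. On finite sums of monomials we define a linear map by
\[
\ev(x^\gamma)=v^{Q(\gamma)}x^{\bar\gamma},\qquad Q(\gamma)=\sum_{k>0}\omega(\tau^k\gamma,\gamma).
\]
We have $\ev(x^\gamma x^{\gamma'})=v^{Q(\gamma)+Q(\gamma')+I(\gamma,\gamma')}x^{\bar\gamma+\bar\gamma'}$, where
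\[
I(\gamma,\gamma')=\sum_{k\ge0}\omega(\tau^k\gamma,\gamma')-\sum_{k<0}\omega(\tau^k\gamma,\gamma')=I(\tau\gamma',\gamma).
\]
It follows that
\begin{equation}\label{trace}
\ev(ff')=\ev(\tau(f')f),\qquad \ev(f\,\tau^k(f'))=\ev(f)\ev(f')\quad\text{for }k\gg0.
\end{equation}

We compute up to a fixed size $n$. The \emph{width} of a class is the diameter of its support in $\ZZ$. Series without constant term whose classes have bounded width form a nilpotent Lie algebra $\mathfrak l$, and the finite sums form an ideal $\mathfrak l_0$. An element $G\in\exp\mathfrak l$ is \emph{periodic} if $\tau(G)=G$. A \emph{cut} of $G$ is an element $G_+\in\exp\mathfrak l$ whose logarithm agrees with $\log G$ on classes far enough to the right, and vanishes on classes far enough to the left.

\begin{proposition}\label{index}
The series $\ind(G)=\ev\big(\tau(G_+)^{-1}G_+\big)$ does not depend on the cut. Moreover $\ind(GG')=\ind(G)\ind(G')$.
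\end{proposition}

\begin{proof}
By the Campbell--Hausdorff formula, cuts are compatible with products and inverses. The cuts of $1$ are the elements of $\exp\mathfrak l_0$. Since $\tau(G_+)$ is also a cut of $G$, the element $K=\tau(G_+)^{-1}G_+$ is a finite sum, so that $\ev(K)$ is defined. Any other cut is $G_+f$ with $f\in\exp\mathfrak l_0$. It gives $\tau(f)^{-1}Kf$, which has the same image as $K$ by the first identity in~\eqref{trace}.

Cut $GG'$ by $G_+\tau^k(G'_+)$. For large $k$, the finite sum $K$ commutes with $\tau^{k+1}(G'_+)$. The element to be evaluated is then $K\tau^k(K')$, and the second identity in~\eqref{trace} concludes.
\end{proof}

The index is compatible with increasing $n$. It is also compatible with $\tau$-equivariant substitutions $x^{p_y}\mapsto w_px^{\tau^y\gamma_p}$ preserving $\omega$, because they preserve cuts and $Q$.

\subsection{Particles}
The quantum dilogarithm
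\[
\Phi(y)=\sum_{k\ge0}\frac{v^ky^k}{(q-1)\cdots(q^k-1)}
\]
satisfies $\Phi(qy)=(1+vy)\Phi(y)$ and the pentagon identity~\cite{FK}
\begin{equation}\label{pentagon}
\Phi(x^a)\Phi(x^b)=\Phi(x^b)\Phi(x^{a+b})\Phi(x^a)\qquad\text{if }\omega(a,b)=1.
\end{equation}

A \emph{shape} is a finite sequence of nonzero odd functions $\ZZ\to\ZZ$ with finite support. If $\lambda$ is such a function and $\kappa$ is a shape, $\lambda\kappa$ denotes their concatenation, and we agree that $0\kappa=\kappa$. We attach a series $\Phi_\kappa$ to each shape, starting from $\Phi_\varnothing=\Phi$. Let $G$ be the free element on $\{p_y\mid y\in\ZZ\}$ with $\omega(p_y,p_0)=\lambda(y)$ and all series equal to $\Phi_\kappa$. It is periodic, and $\Phi_{\lambda\kappa}$ is defined by
\begin{equation}\label{shape}
\ind(G)=\Phi_{\lambda\kappa}\big(v^{Q(p_0)}x^p\big).
\end{equation}
This equality also holds for $\lambda=0$. All shapes have the same linear term:
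\begin{equation}\label{linear}
\Phi_\kappa(y)=1+\frac{y}{v-v^{-1}}+O(y^2).
\end{equation}

\begin{example}\label{boson}
Let $\flat$ be the odd function supported on $\{\pm1\}$ with $\flat(1)=1$. Lemma~\ref{triangular} gives $G=\cdots\Phi(x^{p_1})\Phi(x^{p_0})\cdots$, so that $\ind(G)=\ev\Phi(x^{p_0})$. As $Q(kp_0)=k^2$, we find $\Phi_\flat(qy)=(1-vy)^{-1}\Phi_\flat(y)$.
\end{example}

\begin{definition}
A \emph{particle} is a triple $(\gamma,w,\kappa)$ made of a nonzero class, a \emph{weight} $w$ which is a Laurent monomial in $v,u_1,\dots,u_g$, and a shape. Once the $u_k$ are given nonzero complex values, its series is $\Phi_\kappa(wx^\gamma)$. A \emph{word} is a finite sequence of particles, and it \emph{represents} the product of their series.
\end{definition}

\subsection{The collision rule}
The next theorem says that the pentagon identity extends to any two particles.

\begin{theorem}\label{collision}
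Let $\kappa,\kappa'$ be shapes, let $\omega(a,b)=m\ge1$ on $\NN a\oplus\NN b$, and let $n\ge1$. The construction below yields a word
\[
C_n(\kappa,\kappa',m)=(b,1,\kappa')\cdots(a,1,\kappa)
\]
in outgoing order which represents $\Phi_\kappa(x^a)\Phi_{\kappa'}(x^b)$ up to size $n$. Its inner particles have classes $ka+lb$ with $k,l\ge1$ and $k+l\le n$, and their weights are powers of $v$.
\end{theorem}

We first describe three procedures which use the words $C_n$. The proof will show that they can be combined without circularity.

\subsubsection*{Sorting}
Take a word in a plane cone where $\omega\neq0$, and a class $\beta$. Particles whose class is not below $\beta$ are discarded throughout. Look for the leftmost adjacent pair $(\gamma,w,\kappa)(\gamma',w',\kappa')$ with $m=\omega(\gamma,\gamma')>0$. Replace it by the image of $C_n(\kappa,\kappa',m)$ under $x^a\mapsto wx^\gamma$, $x^b\mapsto w'x^{\gamma'}$, and repeat. Here $n$ is the largest $k+l$ such that $k,l\ge1$ and $k\gamma+l\gamma'\le\beta$, or $n=1$ if there is none.

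The represented series does not change below $\beta$. To see that the procedure stops, measure classes by a positive integral linear form. Call \emph{inversion} any pair of particles, adjacent or not, in incoming order, and give it the sum of the two measures. A step removes one inversion and creates only inversions of larger measure. The measures are bounded, so the numbers of inversions of each measure decrease lexicographically. The final word is in outgoing order. If the initial word represents $H$ below $\beta$, the final particles on the ray of $\beta$ therefore represent $H^\out_\beta$ below $\beta$.

\subsubsection*{Flowing}
Let $G_S$ be a free element whose series are of the form $\Phi_{\kappa_p}$. For general $\theta\in\beta^\perp$ we define, by induction on the size of $\beta$, a word $W(\beta,\theta)$ on the ray of $\beta$ which represents $G_S^\theta$ below $\beta$. After the last joint we take the word $(p,1,\kappa_p)$ if $\beta$ is a multiple of some $p\in S$, and the empty word otherwise. We then go back to $t=0$.

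We cross a joint $t_0$ as follows. On every other ray of its plane take the largest class $\gamma\le\beta$, if there is one, and the word $W(\gamma,\theta')$ with $\theta'$ beyond $\theta_{t_0}$. Concatenate these words and the current one in incoming order, sort, and keep the particles on the ray of $\beta$. The result represents the correct series by Lemma~\ref{incoming}(i) and~\eqref{joint}.

\subsubsection*{Splitting}
Let $G_S$ be a periodic free element, where $p_y$ has the series $\Phi_{\kappa_p}$ for $p\in T$. We define, by induction on $n$, a word in $\NN^T$ which represents $\ind(G_S)$ up to size $n$. Choose a slope function on $\NN^T$, the quotient of a linear form by the size, which separates rays. It gives a factorization $G_S=\prod_\rho G_\rho$ by decreasing slope over the rays $\rho$ of $\NN^T$. Each $G_\rho$ is periodic, and it is the wall function of $G_S$ at a $\tau$-invariant form $\theta_\rho$. By Proposition~\ref{index} it is enough to represent each $\ind(G_\rho)$.

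If $\rho$ is the ray of $p\in T$, then by~\eqref{shape} we may take the single particle
\[
\big(p,\ v^{Q(p_0)},\ \lambda\kappa_p\big),\qquad\lambda(y)=\omega(p_y,p_0).
\]
Otherwise, consider the rays spanned by connected classes of size $\le n$ above $\rho$. They form finitely many $\tau$-orbits. Choose one ray in each orbit, let $\gamma$ be its largest class of size $\le n$, and form $W(\gamma,\theta')$ with $\theta'$ beyond $\theta_\rho$. Let $T'$ be the set of all the particles $p=(\gamma_p,w_p,\kappa_p)$ occurring in these words, repetitions being kept distinct. Put $S'=T'\times\ZZ$, and pull back $\omega$ along $p_y\mapsto\tau^y\gamma_p$.

By Lemma~\ref{incoming}, the substitution $x^{p_y}\mapsto w_px^{\tau^y\gamma_p}$ sends $G_{S'}$ to $G_\rho$ up to size $n$, since both have the same incoming functions. All $\gamma_p$ have size $\ge2$. We thus obtain a word for $\ind(G_\rho)$ by splitting $G_{S'}$ up to size $\lfloor n/2\rfloor$ and substituting $x^p\mapsto w_px^{\bar\gamma_p}$.

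\begin{proof}[Proof of Theorem~\ref{collision}]
We use lexicographic induction on $(n,\ell,m)$, where $\ell$ is the sum of the lengths of $\kappa$ and $\kappa'$. If $n=1$ there are no inner particles. If $n\ge2$, $\ell=0$ and $m=1$ we use~\eqref{pentagon}.

In the other cases write $\kappa=\lambda\kappa_a$ and $\kappa'=\lambda'\kappa_b$, where $\lambda$ and $\lambda'$ are the first entries, or $0$ for an empty shape. Take $T=\{a,b\}$ with shapes $\kappa_a,\kappa_b$ and
\[
\omega(a_y,a_0)=\lambda(y),\qquad\omega(b_y,b_0)=\lambda'(y),\qquad
\omega(a_0,b_y)=\begin{cases}1&\text{if }0\le y<m,\\0&\text{otherwise.}\end{cases}
\]
The induced form on $\NN^T$ is the given one. Lemma~\ref{triangular}, Proposition~\ref{index} and~\eqref{shape} yield
\[
\ind(G_S)=\Phi_\kappa\big(v^{Q(a_0)}x^a\big)\,\Phi_{\kappa'}\big(v^{Q(b_0)}x^b\big).
\]
Split $G_S$ up to size $n$, giving $b$ the larger slope. Then rescale $x^a$ and $x^b$ to remove the two powers of $v$, and discard particles of size $>n$. The resulting word has the required properties.

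It remains to check which collisions were used. Those from later rounds of splitting have first index at most $n/2$. In the first round we flow classes of size $\le n$ which involve both $a$ and $b$. A collision with index $n$ can then only occur between two particles of size one which together span the class. These are some $a_y$ and $b_{y'}$, with shapes $\kappa_a$ and $\kappa_b$, since collisions keep the two colliding particles unchanged and create only larger ones. The word needed is $C_n(\kappa_a,\kappa_b,1)$. It has a smaller $\ell$ if $\ell>0$, and a smaller $m$ if $\ell=0$.
\end{proof}

\begin{example}\label{gauss}
Suppose that both shapes are empty. The particles of class $a+lb$ come from the classes $a_0+\sum_{y\in Y}b_y$, where $Y\subset\{0,\dots,m-1\}$ has $l$ elements. Their weights are $\prod_{y\in Y}v^{2y-m+1}$, and these add up to the symmetric Gaussian binomial coefficient.
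\end{example}

\section{The billiard of chains}

In this section $X$ is defined over $\FF_q$, and $v$ is either square root of $q$. We choose $u_1,\dots,u_g$ so that the zeta function of $X$ is
\[
\zeta(y)=\frac{\prod_k(1+vu_ky)(1+vu_k^{-1}y)}{(1-y)(1-qy)}.
\]
By Example~\ref{boson} we have $\zeta(y)=\Psi(qy)/\Psi(y)$, where
\begin{equation}\label{psi}
\Psi(y)=\Phi_\flat(vy)\,\Phi_\flat(v^{-1}y)\prod_{k=1}^g\Phi(u_ky)\Phi(u_k^{-1}y).
\end{equation}
We use the lattice and the form $\omega$ of~\S\ref{chains}, and we compute up to a fixed rank $n$. Linear forms are written $\theta=\sum_j(a_je_j+b_jr_j)$. The \emph{chamber} $U$ is defined by $a_j>0$ for all $j$, and it contains $\theta_H$. The $i$-th \emph{mirror} is defined by $a_i=0$, $b_i\ne0$, and $a_j>0$ for $j\ne i$.

\subsection{The setting}
Let $E=(E_1,\dots,E_s)$ be a tuple of bundles, of class $\beta$. Its \emph{slopes} are the Harder--Narasimhan slopes of the $E_j$, normalized as $e/r$. Write $h=\dim\Hom+\dim\Ext^1$, and set
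\[
[E]=w(E)x^\beta,\qquad w(E)=\prod_j\frac{v^{\langle E_j,E_j\rangle+h(E_{j+1},E_j)}}{\#\Aut E_j}.
\]
Then $w(E)$ is the sum of $v^{\chi(\beta,\beta)}/\#\Aut\cE$ over the isomorphism classes of chains $\cE$ with terms $E_j$. A \emph{box} $B$ is a family of intervals $B_j$ which are all bounded above or all bounded below. Let $G_B$ be the sum of the $[E]$ such that the slopes of each $E_j$ lie in $B_j$. It is supported in a cone.

We need a second series, attached to an index $i$. For a tuple $E$ with $E_i=0$, put $V=E_{i-1}\oplus(E_{i+1}\otimes\Omega)$ and
\[
[E]_i=w(E)\sum_{I\subset V}v^{-\langle I,V/I\rangle}x^{\beta+[I]}.
\]
The sum is over subsheaves, and $[I]$ is the class of $I$ placed at $i$. Let $Z_B$ be the sum of the $[E]_i$ over the tuples with $E_i=0$ and slopes in $B$. When placed at $i$, the bundle $V$ has the slopes of $E_{i\pm1}$ increased by $g-1$. Hence $Z_B$ is supported in a cone. If $B$ is bounded below by $-c\le0$, we may take the cone
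\begin{equation}\label{cone}
\rr\ge0,\qquad e_j\ge-cr_j\ \ (j\ne i),\qquad e_i\le e_{i-1}+e_{i+1}+(c+g)(r_{i-1}+r_{i+1}).
\end{equation}

\begin{lemma}\label{gap}
For every real $c$ we have $G_B=G_{B\cap[c,\infty)}R_-=R_+G_{B\cap(-\infty,c]}$. Here $R_-$ (resp.\ $R_+$) is a series in the elements $[E]$ whose slopes lie in $B$ and are at most $c+2gn$ (resp.\ at least $c-2gn$). The same holds for $Z_B$ and the $[E]_i$.
\end{lemma}

\begin{proof}
Suppose that all slopes of $E'$ exceed all slopes of $E''$ by at least $2g$. For $|j-k|\le1$ we then have $\Hom(E'_j,E''_k)=\Ext^1(E''_k,E'_j)=0$, and the formula for $w$ gives $[E'\oplus E'']=[E'][E'']$. Likewise $[E'\oplus E'']_i=[E']_i[E'']_i$. Indeed, the subsheaves of $V'\oplus V''$ which meet $V'$ in $I'$ and project onto $I''$ are parametrized by $\Hom(I'',V'/I')$. This space has dimension $\langle I'',V'/I'\rangle$, because $\Ext^1(V'',V')=0$.

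We prove the first equality by induction on $n$. The other cases are proved in the same way. Put $\nu^+=\max(c,\nu+2g)$. If $E$ has a slope less than $c$, let $\nu$ be its smallest slope such that no slope lies in $(\nu,\nu^+)$. Then $E=E'\oplus E''$, where $E'$ has slopes $\ge\nu^+$ and $E''$ has slopes $\le\nu$. The minimality of $\nu$ is a condition on $E''$ alone. It forces $\nu^+\le c+2gk$, where $k\ge1$ is the rank of $E''$. Thus
\[
G_B=G_{B\cap[c,\infty)}+\sum_{E''}G_{B\cap[\nu^+,\infty)}[E''].
\]
By induction, $G_{B\cap[\nu^+,\infty)}=G_{B\cap[c,\infty)}R^{-1}$ up to rank $n-k$, where $R$ involves only slopes at most $\nu^++2g(n-k)\le c+2gn$.
\end{proof}

Let $\theta$ vary in a compact subset of $U$. By Lemma~\ref{gap} and~\eqref{drop} there is a $c$ such that
\[
\sS^\theta:=G_B^\theta
\]
is the same for all boxes $B\supset[-c,c]^s$. Locally on $U$, the $\sS^\theta$ are thus the wall functions of a single series, supported in the cone $|e_j|\le cr_j$.

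\begin{proposition}\label{count}
Let $\beta$ be a type and let $\theta\in\beta^\perp$ be close to $\theta_H$. The coefficient of $x^\beta$ in $\sS^\theta$ is $v^{-N_\beta}\#F_\beta(\FF_q)/(v-v^{-1})$.
\end{proposition}

\begin{proof}
By coprimality, $\theta_H$ vanishes on no class of rank strictly between $0$ and $r$. We may therefore take $\theta=\theta_H$. The Harder--Narasimhan filtration of a chain $\cE$ gives successive subquotients $\cE^+,\cE^0,\cE^-$, whose semistable factors have $\theta_H>0$, $=0$ and $<0$.

Take $B=(-\infty,c]^s$ with $c$ large. A chain of rank $\le n$ with a slope greater than $c$ has a nonzero subchain with all slopes greater than $c-2gn$, cut out at the highest gap of length $2g$. On this subchain $\theta_H>0$. Hence the slopes of $\cE^0$ and $\cE^-$ lie in $B$, and those of $\cE$ lie in $B$ exactly when those of $\cE^+$ do.

The shift of~\S\ref{chains} preserves $\theta_H$, so $\Ext^2(\cE/\cE^+,\cE^+)$ and $\Ext^2(\cE^-,\cE^0)$ vanish. When $\Ext^2(\cE'',\cE')=0$, the extensions of $\cE''$ by $\cE'$ have mass $q^{-\chi(\cE'',\cE')}$, which matches the product of the quantum torus. So $G_B$ is the product of the three series counting $\cE^+$, $\cE^0$ and $\cE^-$, and $\sS^{\theta_H}$ counts semistable chains. Each of those of type $\beta$ contributes $v^{1-N_\beta}/(q-1)$.
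\end{proof}

\subsection{Reflection}
Define an automorphism preserving $\omega$ by
\[
\sigma_i(\rr,\ee)=\big(s_i\rr,\ s_i\ee+(g-1)(\rr,\alpha_i)\alpha_i\big).
\]

\begin{proposition}\label{mirror}
Let $\theta_*$ lie on the $i$-th mirror, let $\epsilon$ be the sign of its coordinate $b_i$, and put $\sigma=\sigma_i^\epsilon$. There is a series $H$, supported in a cone of $\ker\theta_*$ and with rank zero part $\Psi(x^{-\epsilon\delta_i})$, which has the following property. At any given class, and for $\theta$ close enough to $\theta_*$,
\[
H^\theta=\begin{cases}\sS^\theta&\text{if }a_i>0,\\ \sigma^{-1}\big(\sS^{\theta\circ\sigma^{-1}}\big)&\text{if }a_i<0.\end{cases}
\]
\end{proposition}

\begin{proof}
The duality $E_j\mapsto E_j^*\otimes\Omega^{1-j}$ preserves $w$, by Serre duality, and changes $\ee$ into $-\ee$. So the anti-automorphism $D(x^{(\rr,\ee)})=x^{(\rr,-\ee)}$ sends $G_B$ to $G_{-B}$, and $\sS^{(\mathbf a,\mathbf b)}$ to $\sS^{(\mathbf a,-\mathbf b)}$. Since $D\sigma_iD=\sigma_i^{-1}$, we may assume that $\epsilon=1$. For an interval $J$, we write $Z_J$ when all $B_j$ equal $J$.

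\smallskip\noindent\emph{Step 1.}
Take $B_j=[-c,c]$ for $j\neq i$ and $B_i=(-\infty,c+g]$. Serre duality gives
\[
h(E_{i+1},E_i)+h(E_i,E_{i-1})=h(E_i,V)=2\dim\Hom(E_i,V)-\langle E_i,V\rangle.
\]
We may thus count maps $E_i\to V$, and we sort them by their kernel $K$ and image $I$. The slopes of $E_i$ lie in $B_i$ exactly when those of $K$ do. The extensions of $I$ by $K$ have mass $q^{-\langle I,K\rangle}$. Moreover $\langle K,I\rangle-\langle I,K\rangle-\langle K,V\rangle=\omega([K],\beta+[I])$, where $\beta$ is the class of $(E_j)_{j\ne i}$. Hence
\[
G_B=A^{\le c+g}\,Z_{[-c,c]},
\]
where $A^{\le\mu}$ is the series of bundles placed at $i$ with slopes at most $\mu$.

\smallskip\noindent\emph{Step 2.}
By Lemma~\ref{gap} there is a $c_0$ such that $z=Z_J^{\theta_*}$ is independent of $J\supset[-c_0,c_0]$. We may also assume that $Z_{[-c,c]}=Z_{[-c_0,c]}R_-$ for $c\ge c_0$, with $\theta<0$ on the support of $R_-$ for every $\theta\in U$ near $\theta_*$. Take such a $\theta$ and put $\mu=-b_i/a_i$. The Harder--Narasimhan factors of $A^{\le c+g}$ of slope greater than $\mu$ have $\theta>0$. For large $c$, Step 1 and~\eqref{drop} give
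\[
\sS^\theta=\big(A^{\le\mu}Z_{[-c_0,c]}\big)^\theta.
\]
The series in parentheses is supported in the cone~\eqref{cone} for $c_0$, which depends on neither $c$ nor $\theta$. In this cone only finitely many classes lie below a given one. On them $A^{\le\mu}=1$ when $\theta$ is close to $\theta_*$, since $\mu\to-\infty$. On them also $Z_{[-c_0,c]}=Z_{[-c_0,\infty)}$ for large $c$. So at any given class, $\sS^\theta=z^\theta$ for $\theta\in U$ close to $\theta_*$.

The form $\theta_*\circ\sigma^{-1}$ lies on the same mirror and has $b_i<0$. Put $Z=Z_{[-c,c]}$ and $Z'=D(Z)$, with $c$ large. By duality, $\sS^\theta=z'^{\,\theta}$ at any given class for $\theta\in U$ close to $\theta_*\circ\sigma^{-1}$, where $z'$ is the wall function of $Z'$ at that point. We use this up to rank $2n$, as $\sigma$ at most doubles the rank of a class occurring in $Z$.

\smallskip\noindent\emph{Step 3.}
We claim that
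\begin{equation}\label{reflection}
Z\,\Psi(x^{-\delta_i})=\Psi(x^{-\delta_i})\,\sigma^{-1}(Z').
\end{equation}
Fix $E$, let $m$ be the rank of $V$, and group the subsheaves of $V$ by their saturation $I$. Let $k$ be the rank of $I$ and $\gamma=\beta+[I]$. Subsheaves of finite colength in $I$ have generating series $\zeta(y)\cdots\zeta(q^{k-1}y)$, and colength $l$ multiplies the weight by $v^{-ml}$. The group thus contributes to $Z$ the term $w(E)v^{-\langle I,V/I\rangle}x^\gamma$ times
\[
\Psi(v^{2k-m}y)/\Psi(v^{-m}y),
\]
where $y$ shifts classes by $-\delta_i$.

Similarly $Z'$ is a sum over subsheaves of $V^*\otimes\Omega^{2-i}$. The saturated ones are the $(V/I)^*\otimes\Omega^{2-i}$, of rank $m-k$. Such a subsheaf has the same weight as $I$, and it occurs in $Z'$ with the class $\beta+[(V/I)\otimes\Omega^{-1}]=\sigma(\gamma)$. Since $\sigma(\delta_i)=-\delta_i$, its group contributes to $\sigma^{-1}(Z')$ the same term times $\Psi(v^{m-2k}y)/\Psi(v^{-m}y)$. Finally $\omega(\gamma,\delta_i)=2k-m$, so conjugation by $\Psi(x^{-\delta_i})$ multiplies this by $\Psi(v^{2k-m}y)/\Psi(v^{m-2k}y)$. This proves~\eqref{reflection}.

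As $\theta_*(\delta_i)=0$, we deduce that $z\,\Psi(x^{-\delta_i})=\Psi(x^{-\delta_i})\,\sigma^{-1}(z')$. Let $H$ be this series. By~\eqref{drop}, $H^\theta$ equals $z^\theta$ if $a_i>0$ and $(\sigma^{-1}z')^\theta$ if $a_i<0$. Step 2 concludes.
\end{proof}

\subsection{Vector bundles}
We now consider classes concentrated at one index, written $(k,e)$, so that $\omega((k,e),(k',e'))=2(ke'-k'e)$. On these classes $\sS^\theta$ is the series $A^\mu$ of semistable bundles of the slope $\mu$ at which $\theta$ vanishes. We obtain it from $\PP^1$ by attaching $g$ handles, in the spirit of Bhosle's generalised parabolic bundles~\cite{Bhosle}. Consider the particles
\[
\mathsf O_l=\big((1,l),\ (u_1\cdots u_g)^{-1},\ \varnothing\big)\quad(l\in\ZZ),\qquad
\mathsf h_j=\big((0,1),\ u_j,\ \varnothing\big)\quad(1\le j\le g).
\]

\begin{proposition}\label{bundles}
For any integer $c\le\mu-2g$, the series $A^\mu$ is the outgoing factor of slope $\mu$ of the series represented by $\cdots\mathsf O_{c+1}\mathsf O_c\,\mathsf h_1\cdots\mathsf h_g$.
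\end{proposition}

This word is finite below any class of the cone $k\ge0$, $e\ge ck$.

\begin{proof}
Let $P_c$ and $\Theta$ be the products of the series of the $\mathsf O_l$ and of the $\mathsf h_j$. The factors of finite slope of $P_c\Theta$ are those of $\tilde A_c=\Theta^{-1}P_c\Theta$. Up to the weights, $P_c$ is the series of bundles on $\PP^1$ with slopes $\ge c$. Conjugation by $\Theta$ multiplies a monomial of rank $k$ by
\[
\prod_{j=1}^g\prod_{l=-k}^{k-1}(1+u_jv^{2l+1}y),
\]
where $y$ raises $e$ by one. In particular $\tilde A_c^{-1}\tilde A_{c-1}$ only involves slopes less than $c+2g$. So the coefficient $a_c(k,e)$ of $x^{(k,e)}$ in the factor of slope $e/k$ takes a constant value $a(k,e)$ for $c\le e/k-2g$. It vanishes for $c>e/k$, and $a_{c+1}(k,e+k)=a_c(k,e)$. It is therefore bounded for fixed $k$.

By Siegel's formula~\cite{HN}, the sum of $v^{\langle E,E\rangle}/\#\Aut E$ over all bundles of rank $k$ and any fixed degree is
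\[
m_k(X)=v^{(g-1)(k^2-2)}\frac{\#\Jac X(\FF_q)}{q-1}\prod_{l=2}^k\zeta(q^{-l})
=m_k(\PP^1)\prod_{j=1}^gu_j^{-k}\prod_{l=-k}^{k-1}(1+u_jv^{2l+1}).
\]
Hence the coefficient of $x^{(k,e)}$ in $\tilde A_c$ tends to $m_k(X)$ as $c\to-\infty$. The sum of $|v|^{\sum_{j<l}\omega(\gamma_j,\gamma_l)}$ over the Harder--Narasimhan types $(\gamma_1,\gamma_2,\dots)$ of $(k,e)$ converges. By dominated convergence,
\[
m_k(X)=\sum_{(\gamma_j)}v^{\sum_{j<l}\omega(\gamma_j,\gamma_l)}\prod_ja(\gamma_j).
\]
This is the Harder--Narasimhan recursion, which determines the coefficients of the $A^\mu$ by induction on the rank.
\end{proof}

\section{Combinatorial description}

We can now state the rule.

\begin{definition}\label{rule}
Let $\beta=(\rr,\ee)$ with $\rr\ne0$, and let $\theta\in U$ be general in $\beta^\perp$. We define a word $W(\beta,\theta)$, whose classes lie on the segment $(0,\beta]$. It is empty if some $r_j$ is negative. Otherwise we use induction on $|\beta|$.
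\begin{enumerate}[(a)]
\item \emph{Bundles.} Suppose that $\rr$ is a multiple of some $\alpha_i$. The word is empty unless $\ee$ is a multiple of $\alpha_i$ too. In that case, sort the word of Proposition~\ref{bundles} below $\beta$ and keep the particles on the ray of $\beta$.
\item \emph{Bouncing.} Otherwise, follow the flow $\theta_t$ until it meets a mirror, say the $i$-th one at $\theta_*$. Take $\epsilon$, $\sigma$ and the cone as in Proposition~\ref{mirror}. On the ray of $-\epsilon\delta_i$ put the $2g+2$ particles given by~\eqref{psi}. On every other ray of $\ker\theta_*$ take the largest class $\gamma\le\beta$, if there is one, and put the word $\sigma^{-1}W(\sigma\gamma,\theta'\circ\sigma^{-1})$, where $\theta'\in\gamma^\perp$ is beyond $\theta_*$. Concatenate in incoming order, sort, and keep the particles on the ray of $\beta$.
\item \emph{Returning.} Bring this word back to $t=0$, crossing the joints in $U$ as in the procedure of flowing.
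\end{enumerate}
For a type $\beta$, we denote by $\cP_\beta$ the set of particles of $W(\beta,\theta)$, repetitions being kept distinct, for a general $\theta$ close to $\theta_H$.
\end{definition}

The auxiliary choices in this definition are general points, small perturbations and large constants. The conditions they must satisfy involve $g$ but neither $X$ nor $q$, so the same set $\cP_\beta$ serves for all curves of genus $g$. Weights are only ever multiplied, and no particle cancels another.

\begin{theorem}\label{main}
The rule terminates. For every type $\beta$ and every curve $X$ of genus $g$ over a finite field,
\[
\#F_\beta(\FF_q)=v^{N_\beta}\sum_{p\in\cP_\beta}\wt(p).
\]
\end{theorem}

\begin{proof}
We show by induction on $|\beta|$ that $W(\beta,\theta)$ is well defined and represents $\sS^\theta$ on the segment $(0,\beta]$. In case (a) this is Proposition~\ref{bundles}.

In case (b), the coordinate $a_j$ varies along the flow at speed $-(\rr,\alpha_j)$. So $\sum_ja_jr_j$ decreases at speed $(\rr,\rr)>0$, and the flow leaves $U$. At the exit point $\theta_*$ we have $a_i=0$ for some $i$ with $(\rr,\alpha_i)>0$. As $\theta$ is general, $\ker\theta_*$ is the plane spanned by $\beta$ and $\delta_i$. This plane contains neither $(\alpha_i,0)$ nor any other $\delta_j$, so $\theta_*$ does lie on the $i$-th mirror.

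Every class $\gamma\le\beta$ of positive rank in this plane has a rank vector proportional to $\rr$. Hence $|\sigma\gamma|<|\gamma|\le|\beta|$, and the points of $\gamma^\perp$ beyond $\theta_*$ have $a_i<0$. By induction, Lemma~\ref{incoming}(i) and Proposition~\ref{mirror}, the words used in (b) represent the incoming functions of $H$ below $\beta$. Sorting yields $H^\out_\beta$. By Proposition~\ref{mirror} again, this is $\sS^{\theta_t}$ on $(0,\beta]$ just before the exit.

Near the remaining compact part of the trajectory, the $\sS^\theta$ are the wall functions of one series supported in a cone $|e_j|\le cr_j$. There are finitely many joints, and the classes $\gamma<\beta$ of this cone have smaller rank. Step (c) is thus justified by induction and~\eqref{joint}.

Finally, a type $\beta$ is primitive, so all particles of $\cP_\beta$ have class $\beta$. By~\eqref{linear}, the coefficient of $x^\beta$ in $\sS^\theta$ is $\sum_p\wt(p)/(v-v^{-1})$. We conclude by Proposition~\ref{count}.
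\end{proof}

If $p\in\cP_\beta$ has weight $v^ju_1^{m_1}\cdots u_g^{m_g}$, and $m=\sum m_k$, we define the \emph{bidegree} of $p$ to be
\[
\Big(N+\frac{j-N_\beta+m}2,\ N+\frac{j-N_\beta-m}2\Big).
\]

\begin{corollary}\label{hodge}
The set $\cP=\bigsqcup_\beta\cP_\beta$, where $\beta$ runs over all types, is finite.
\begin{enumerate}[(i)]
\item For every complex curve of genus $g$, the Hodge number $h^{k,l}(\Lambda_{r,d})=h^{k,l}(M_{r,d})$ is the number of particles of bidegree $(k,l)$ in $\cP$. The number of those in $\cP_\beta$ is $h^{k-N+N_\beta,\,l-N+N_\beta}(F_\beta)$.
\item Schiffmann's polynomial, which counts absolutely indecomposable bundles of rank $r$ and degree $d$, is $\sum_\beta\sum_{p\in\cP_\beta}v^{N_\beta}\wt(p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Pi_\beta=v^{N_\beta}\sum_p\wt(p)$, seen as a Laurent polynomial. The Frobenius eigenvalues of $X$ are the $-vu_k^{\pm1}$, and Theorem~\ref{main} holds for all choices of $v$ and of the $u_k$. The Frobenius classes of genus $g$ curves are Zariski dense in the quotient of the maximal torus of $GSp_{2g}$ by the Weyl group~\cite{Schiffmann}. So $\Pi_\beta$ is a Weyl invariant function on this torus. It is therefore an integral polynomial in $q^{\pm1}$ and the numbers of points of the symmetric powers of $X$.

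Now spread out a complex curve over a finitely generated ring. By a theorem of Katz~\cite[Appendix]{HRV}, two classes in the Grothendieck ring of varieties which have the same number of points in all finite specializations have the same $E$-polynomial. Since $F_\beta$ is smooth and projective, $\sum h^{k,l}(F_\beta)y^kz^l$ is obtained from $\Pi_\beta$ by the substitution $vu_j\mapsto y$, $vu_j^{-1}\mapsto z$. In particular $\cP_\beta$ is empty when $F_\beta$ is, so $\cP$ is finite. Part (i) now follows from~\eqref{BB}. Part (ii) follows from~\eqref{BB} and density, because the number of absolutely indecomposable bundles is $q^{-N}\#M_{r,d}(\FF_q)$~\cite{Schiffmann,MS}.
\end{proof}

The nonempty $F_\beta$ are irreducible~\cite{BGGH}, so each nonempty $\cP_\beta$ contains exactly one particle of bidegree $(N,N)$. Through Bozec's bijection between semistable Jordan types and types of chains~\cite{Bozec}, these particles are the lattice points of his polytopes.

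\begin{example}
In rank one, a line bundle meets each handle with $m=2$. By Example~\ref{gauss} we get $4^g$ particles in each degree, with total weight
\[
J=\prod_j\big(u_j^{-1}+v^{-1}+v+u_j\big)=v^{-g}\#\Jac X(\FF_q).
\]
Next take a type with $\rr=(1,1)$, and put $k=e_1-e_2+g-1$. Suppose that $0\le k<2g-2$, so that $F_\beta=\Jac X\times X^{(k)}$. Let $S_k=v^{-k}\#X^{(k)}(\FF_q)$. If $3k<4g-4$, the flow reaches a mirror without any collision. There a rank one particle collides with the particles~\eqref{psi}, and the total weight is $JS_k$. If $3k>4g-4$, the flow first crosses a joint where two rank one particles collide with $m=k+1-g$. It then reaches the mirror with the opposite sign $\epsilon$, and the total weight is
\[
JS_{2g-2-k}+J^2\big(v^{m-1}+v^{m-3}+\dots+v^{1-m}\big).
\]
By Riemann--Roch this is $JS_k$ again.
\end{example}

The perverse filtration of the Hitchin map gives the cohomology one more grading. On the top cohomology it yields the Kac polynomial of the $g$-loop quiver~\cite{SV}. Our rule does not see it.

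\begin{question}
Is there a natural statistic on $\cP$ which computes the perverse filtration?
\end{question}

\end{document}
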